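\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\Gi}{\Gamma^{(i)}}
\newcommand{\Ga}{\Gamma^{(a)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title{H\"older Stability at Every Analytic Boundary from One Transient Wave Measurement}
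\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of an inaccessible portion of the boundary of a domain in $\R^n$ from one measurement for the anisotropic wave equation, taken on an arbitrarily small patch during a finite time. The known stability estimate is logarithmic. We prove a H\"older estimate as soon as \emph{one} of the two boundaries is real analytic and the medium is analytic near it. The other boundary need only be $C^{1,1}$, or Lipschitz if the input is nonnegative. No condition is imposed on rays, and the result holds even where the linearized problem has no H\"older estimate. The method also gives a H\"older estimate for scattering data on a narrow frequency band, in which the second obstacle is an arbitrary compact set. Analyticity cannot be replaced by $C^\infty$ smoothness in the main theorem.
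\end{abstract}

\section{Introduction}

A body whose boundary is only partly within reach can be inspected by sending one transient wave into it and recording the response. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain whose boundary is divided into an accessible part $\Ga$ and a sound-soft inaccessible part $\Gi$. An input $\psi\not\equiv0$ supported on $\Ga$ produces the solution of
\begin{equation}\label{wave}
\left\{\begin{array}{ll}
\partial_t^2u-\operatorname{div}(A(x)\nabla u)=0 & \hbox{in }\Omega\times(0,\infty),\\[1mm]
u=\psi & \hbox{on }\partial\Omega\times(0,\infty),\\[1mm]
u(\cdot,0)=\partial_tu(\cdot,0)=0 & \hbox{in }\Omega,
\end{array}\right.
\end{equation}
where $A$ is a known elliptic matrix. The inverse problem is to find $\Gi$ from the flux $A\nabla u\cdot\nu$ on $\Sigma\times(0,T)$, where $\Sigma\subset\Ga$ and $\nu$ is the outer unit normal.

Uniqueness is due to Isakov \cite{Is08}. Vessella \cite{Ve} proved that, for a large finite $T$, two $C^{1,1}$ domains whose fluxes differ by $\varepsilon$ are at Hausdorff distance at most $C|\log\varepsilon|^{-1/C}$. This matches the rate for the elliptic and parabolic problems \cite{ABRV,CRV}. The logarithm is known to be unavoidable for elliptic and scattering problems \cite{AR,DR}, and John's example \cite{Jo} led Vessella to expect the same for \eqref{wave}. In related problems better rates have been obtained by placing \emph{both} unknowns in a much smaller class, such as uniformly analytic boundaries \cite{BCY,Is93}, polyhedra \cite{Ro}, or finite dimensional analytic families \cite{Ca}.

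We show that for \eqref{wave} it is enough to restrict one of them. If $\partial\Omega$ and $A$ are analytic near $\Gi$, then
\begin{equation}\label{intro}
\dH\big(\overline\Omega,\overline{\tO}\big)\le C\varepsilon^{\kappa}
\end{equation}
for every $\tO$ in the full $C^{1,1}$ class (Theorem \ref{main}). The patch $\Sigma$ is arbitrary, the input is any sufficiently regular nontrivial one, and the observation time is finite and independent of $\varepsilon$. The domain may trap rays, and $\Gi$ need not be visible from $\Sigma$. For $\psi\ge0$ the estimate holds in the Lipschitz class.

The constants in \eqref{intro} depend on $\Omega$ but are uniform in $\tO$. If $\Omega$ is the designed shape of a specimen, then every admissible defect of depth $\delta$ changes the measurement by at least a fixed power of $\delta$. If instead $\Omega$ is a computed analytic reconstruction, then its residual controls its distance from the true, rough, domain.

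Estimate \eqref{intro} uses both the time dependence and the nonlinearity of the problem. Already at a disc it fails for one static measurement, and it fails for the linearization of the hyperbolic problem (Remark \ref{fails}). It also fails at a generic $C^\infty$ boundary (Proposition \ref{generic}). The closest phenomenon known to us occurs in a linear problem, where Putinar \cite{Pu} proved that finitely many moments determine a polynomial sublevel set with H\"older stability among densities with values in $[0,1]$.

The method applies to time-harmonic scattering as well. Theorem \ref{scatt} gives a H\"older estimate at every analytic sound-soft obstacle from near field data on an arbitrarily narrow frequency band. It requires no a priori regularity of the second obstacle.

The proof rests on three tools.

\textit{(a) Laplace transform with a large parameter.} The transforms $U_\tau$, $\tU_\tau$ of the two waves solve an elliptic equation, and their Cauchy data differ by at most $C(\varepsilon+e^{-\tau T/2})$. This use of finite time data is familiar from Ikehata's enclosure method \cite{Ik}. We propagate the error only to a \emph{fixed} distance from $\Gi$, where the Cauchy problem is H\"older stable \cite{ARRV}. The usual logarithm comes from propagating it up to the unknown boundary.

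\textit{(b) A quadratic identity.} To cross the remaining layer we extend both functions by zero, put $W=\tU-U$, and write
\[
\int\chi W^2=\int\chi\,(\tU^2-U^2)-2\int\chi\, UW
\]
with a cutoff $\chi$. The first term on the right is controlled by the data at two nearby values of $\tau$. This is a localized form of the Blagoveshchenskii identity, see \cite{KKL}. A related identity underlies Wigner's causality bound \cite{Wi}.

\textit{(c) An auxiliary Cauchy problem.} By analyticity we can solve $\operatorname{div}(A\nabla z)-\tau^2z=U$ near $\Gi$ with zero Cauchy data on $\partial\Omega$. This turns the second term into an integral of $z\,A\nabla\tU\cdot\nu$ over $\partial\tO\cap\Omega$. For $\psi\ge0$ that integral has the favourable sign. In general it can be absorbed by the left hand side, because $z$ vanishes to third order on $\partial\Omega$. This is the central point of the paper.

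Section \ref{sec:not} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:prel} collects the estimates for the transformed problem. Theorem \ref{main} is proved in Section \ref{sec:proof}. The Appendix (Section \ref{sec:app}) contains the proofs of Theorem \ref{scatt} and Proposition \ref{generic}.

\section{Notation and Definitions}\label{sec:not}

We write $x=(x',x_n)$. The open ball with center $x$ and radius $r$ is $B_r(x)$, the Lebesgue measure of $X$ is $|X|$, and the Hausdorff distance is $\dH$. A domain is a connected open set. We put
\[
L=\operatorname{div}(A\nabla\,\cdot\,),\qquad
a_\tau(f,g)=\int\big(A\nabla f\cdot\nabla g+\tau^2fg\big)\,dx .
\]

\begin{definition}[\textbf{regularity of a domain}]
Let $k\in\{0,1\}$. A bounded domain is \emph{of class $C^{k,1}$ with constants $\rho_0,E$} if each boundary point is the origin of Cartesian coordinates in which, inside the cylinder $\{|x'|<\rho_0/E,\ |x_n|<\rho_0\}$, the domain is $\{x_n>\varphi(x')\}$. Here $\varphi(0)=0$, $\nabla\varphi(0)=0$ if $k=1$, and $\sum_{j\le k+1}\rho_0^j\|D^j\varphi\|_\infty\le E\rho_0$.
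\end{definition}

Such domains have the uniform cone property. There are $\beta\in(0,1/4)$ and $s_0>0$, depending only on $\rho_0$ and $E$, such that the following holds when $X$ is the domain or its complement. For each $x\in X$ there is a unit vector $e$ with
\begin{equation}\label{cone}
B_{2\beta s}(x+se)\subset X\qquad\hbox{for }0<s\le s_0 .
\end{equation}

\begin{definition}[\textbf{deviation}]
Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. The \emph{deviation} of $\tO$ from $\Omega$ is
\[
\delta=\sup\{|d(x)|:\ x\in\Omega\,\triangle\,\tO\},
\]
where $\triangle$ is the symmetric difference and $\sup\emptyset=0$.
\end{definition}

Thus $\{d>\delta\}\subset\tO\subset\{d\ge-\delta\}$. If $\Omega$ is $C^{1,1}$ and $\delta$ is small, then moving along normals to $\partial\Omega$ gives
\begin{equation}\label{dHdelta}
\dH\big(\overline\Omega,\overline{\tO}\big)\le\delta .
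\end{equation}

\section{The Inverse Problem: The Main Theorem}\label{sec:main}

\noindent{\it i) A priori information on the domains.}
Let $\Omega$ be a bounded domain of class $C^{1,1}$ with constants $\rho_0,E$, and let $|\Omega|\le M\rho_0^n$. Let $\cO\subset\R^n$ be an open set, the region where the geometry is known, such that $\Omega\cap\cO$ is connected. We assume that
\[
\Ga=\partial\Omega\cap\cO\qquad\hbox{and}\qquad\Gi=\partial\Omega\setminus\cO
\]
are nonempty, and that
\begin{equation}\label{an}
\partial\Omega\hbox{ is real analytic in a neighbourhood of }\Gi .
\end{equation}
Let $\Sigma$ be a nonempty relatively open subset of $\partial\Omega$ with $\overline\Sigma\subset\Ga$. For $k=0,1$, let $\cA_k$ be the set of bounded domains $\tO$ of class $C^{k,1}$ with constants $\rho_0,E$ such that
\[
|\tO|\le M\rho_0^n,\qquad\tO\cap\cO=\Omega\cap\cO .
\]
Note that $\cA_1\subset\cA_0$ and that all these domains lie in a fixed ball. The basic example is a body containing unknown cavities, with $\cO$ a collar of its connected outer boundary.

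\medskip\noindent{\it ii) Assumptions on the input.}
The function $\psi\not\equiv0$ is the trace of a real function $\Psi\in C^3([0,\infty);H^2(\R^n))$. All the functions $\Psi(\cdot,t)$ are supported in one compact set $S\subset\cO$, and
\[
\partial_t^j\Psi(\cdot,0)=0\quad(j\le2),\qquad
\sup_{t\ge0}\,e^{-t}\|\partial_t^j\Psi(\cdot,t)\|_{H^2}<\infty\quad(j\le3).
\]
For example, $\Psi$ may be any smooth pulse of finite duration with nonzero trace.

\medskip\noindent{\it iii) Assumptions on the medium.}
The matrix $A$ is real, symmetric, bounded, uniformly positive definite and Lipschitz continuous on $\R^n$. It is real analytic in a neighbourhood of $\Gi$.

\medskip
We call $\Omega,\cO,\Sigma,\Psi,A,\rho_0,E,M$ the \emph{a priori data}.

\begin{theo}\label{main}
There are $T,C,\kappa>0$, depending only on the a priori data, with the following property. Assume that either
\begin{itemize}
\item[\rm(a)] $\tO\in\cA_1$, or
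\item[\rm(b)] $\tO\in\cA_0$ and $\psi\ge0$.
\end{itemize}
Let $u$ and $\widetilde u$ solve \eqref{wave} in $\Omega$ and $\tO$ respectively. If
\begin{equation}\label{err}
\|A\nabla u\cdot\nu-A\nabla\widetilde u\cdot\nu\|_{L^2(\Sigma\times(0,T))}\le\varepsilon,
\end{equation}
then
\[
\dH\big(\overline\Omega,\overline{\tO}\big)\le C\varepsilon^\kappa .
\]
\end{theo}

The proof uses compactness in places. It does not give explicit or optimal values of $T$ and $\kappa$.

We turn to scattering. For a compact set $X\subset\R^n$ and $\operatorname{Im}k>0$, let $R_X(k)=(-\Delta-k^2)^{-1}$ be the Dirichlet resolvent in $\R^n\setminus X$, with functions extended by zero to $X$. Fix a closed ball $Z$, an open ball $B$ with $\overline B\cap Z=\emptyset$, and an interval $I=[k_1,k_2]$ with $0<k_1<k_2$. For $X\subset Z$ the operator
\[
\mathcal G_X(k)=1_BR_X(k)1_B:\ L^2(B)\to L^2(B)
\]
extends continuously to $k\in I$ by the limiting absorption principle, which needs no regularity of $X$ \cite[Chapter 4]{DZ}. It maps a source in $B$ to the outgoing field in $B$.

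\begin{theo}\label{scatt}
Let $K\subset Z$ be the closure of a nonempty open set with real analytic boundary, and let $\R^n\setminus K$ be connected. Fix $F_0\in L^\infty(B)$ with $F_0\ge0$ and $F_0\not\equiv0$. There are $r,C,\kappa>0$, depending only on $K,Z,B,I,F_0$, such that
\begin{equation}\label{scattest}
|\tK\setminus K|+\max_{y\in\partial K}\dist(y,\tK)\le C\varepsilon^\kappa
\end{equation}
for every nonempty compact set $\tK\subset Z$ satisfying one of the following conditions:
\begin{itemize}
\item[\rm(i)] $\sup_{k\in I}\|(\mathcal G_K(k)-\mathcal G_{\tK}(k))F_0\|_{L^2(B)}\le\varepsilon$ and $\tK\subset\{\dist(\cdot,K)\le r\}$;
\item[\rm(ii)] $\sup_{k\in I}\|\mathcal G_K(k)-\mathcal G_{\tK}(k)\|\le\varepsilon$.
\end{itemize}
\end{theo}

The Hausdorff distance cannot be estimated in this generality. Neither isolated points nor closed holes in $\tK$ affect the data.

The next result shows the role of \eqref{an}. Let $\mathcal X=\{h\in C^\infty(\mathbb S^{n-1}):\|h\|_{C^2}\le1/2\}$, with the $C^\infty$ topology, and let
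\[
\Omega_h=\{x:\ 1+h(x/|x|)<|x|<3\}.
\]
These domains belong to one class $\cA_1$, with $\cO=\{2<|x|<4\}$.

\begin{prop}\label{generic}
Let $A$ be the identity, $\Sigma=\partial B_3(0)$ and $\psi\in C_c^\infty(\Sigma\times(0,\infty))$. For every $h$ in a residual subset of $\mathcal X$, the conclusion of Theorem \ref{main}\,{\rm(a)} fails at $\Omega=\Omega_h$ for all choices of $T,C,\kappa$.
\end{prop}

\begin{rem}\label{fails}
Let $\Omega=\{1<|x|<2\}\subset\R^2$, let $\Sigma$ be its outer circle, and let $\vartheta$ be the polar angle. The harmonic function
\[
\log|x|+m^{-2}\big(|x|^{-m}-4^{-m}|x|^m\big)\cos m\vartheta
\]
vanishes on a curve whose curvature is bounded uniformly in $m$ and whose distance from the unit circle is comparable to $m^{-2}$. On $\Sigma$ it has the same Dirichlet data as $\log|x|$, and the Neumann data differ by $O(2^{-m})$. So there is no H\"older estimate at $\Omega$ for one static measurement; compare \cite{AR}.

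Next take the standard wave equation with a smooth radial input, and linearize in the boundary displacement $\cos m\vartheta$. The linearized wave has the form $v_m(|x|,t)\cos m\vartheta$. Energy estimates for its time derivatives and local elliptic regularity show that each of its $C^j$ norms near $\Sigma\times[0,T]$ is $O(m)$. Differentiating in $\vartheta$, we see that its flux is $O(m^{-j})$ for every $j$. So the linearized hyperbolic problem has no H\"older estimate at $\Omega$ either.
\end{rem}

\section{Preliminary results}\label{sec:prel}

In this section and the next, $\tO\in\cA_0$ and \eqref{err} holds with $\varepsilon\le1$ and some $T>0$. Constants $C,c>0$ and $\theta\in(0,1)$ depend only on the a priori data, unless otherwise stated. In particular, \emph{they do not depend on $\tO$, $T$, $\varepsilon$ or the Laplace variable $\tau$}. The phrase ``$\delta$ is small'' means that $\delta$ is below a constant of this kind.

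The compact sets $\{|d|\le\delta\}\setminus\cO$ contain $\Omega\triangle\tO$ and decrease to $\Gi$ as $\delta\to0$. Hence $\Omega\triangle\tO$ lies in any prescribed neighbourhood of $\Gi$ when $\delta$ is small.

\subsection{The Laplace transform}

The energy estimates for $u-\Psi$ and $\partial_t(u-\Psi)$, and the local $H^2$ estimate near $\overline\Sigma$, give
\[
\|u(\cdot,t)\|_{H^1(\Omega)}+\|\partial_t^2u(\cdot,t)\|_{L^2(\Omega)}
+\|A\nabla u(\cdot,t)\cdot\nu\|_{L^2(\Sigma)}\le Ce^t .
\]
For $\operatorname{Re}\tau\ge2$ put $U_\tau=\int_0^\infty e^{-\tau t}u(\cdot,t)\,dt$, and define $\tU_\tau$ and $\psi_\tau$ in the same way. Then $U_\tau$ is holomorphic in $\tau$, and
\begin{gather}
(L-\tau^2)U_\tau=0\ \hbox{ in }\Omega,\qquad U_\tau=\psi_\tau\ \hbox{ on }\partial\Omega,\label{ell}\\
\|U_\tau\|_{H^1(\Omega)}+\|\partial_\tau U_\tau\|_{H^1(\Omega)}\le C.\label{bd}
\end{gather}
The same statements hold in $\tO$. We extend $U_\tau$ and $\tU_\tau$ by zero, so that they belong to $H^1(\R^n\setminus S)$, and we put
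\[
W_\tau=\tU_\tau-U_\tau .
\]
Splitting the time integral at $T$ gives, for real $\tau\ge2$,
\begin{equation}\label{eta}
W_\tau|_\Sigma=0,\qquad\|A\nabla W_\tau\cdot\nu\|_{L^2(\Sigma)}\le C\eta(\tau),
\qquad\eta(\tau):=\varepsilon+e^{-\tau T/2}.
\end{equation}

Fix a real $\tau_*\ge3$ with $\psi_{\tau_*}\not\equiv0$. By unique continuation, $U_{\tau_*}$ vanishes on no nonempty open subset of $\Omega$.

\subsection{Continuation across the analytic boundary}

Let $P=L+\partial_{x_{n+1}}^2$. We use two classical theorems, together with the bounds given by their proofs. The first assertion below is the analyticity theorem of Morrey and Nirenberg \cite{MN}. The second is the linear Cauchy--Kovalevskaya theorem \cite[Section 9.4]{Ho}.

\begin{lem}\label{classical}
Let $y\in\overline\Omega$, and let $A$ and $\partial\Omega$ be real analytic in $B_R(y)$. There are $r,C>0$, depending only on $y,R,A,\Omega$, with the following property. Let $V$ be an $H^1$ solution of $PV=0$ in $(\Omega\cap B_R(y))\times(-R,R)$ which vanishes on $(\partial\Omega\cap B_R(y))\times(-R,R)$. Then $V$ extends holomorphically to the ball of $\mathbb C^{n+1}$ with center $(y,0)$ and radius $r$, and is bounded there by $C\|V\|_{L^2}$.

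If $y\in\partial\Omega$, the analytic solution of $PV_1=V$ with zero Cauchy data on $\partial\Omega\times\R$ extends to the same ball, with the same bound.
\end{lem}

\begin{prop}\label{ext}
There is a bounded open neighbourhood $\cN$ of $\Gi$ with the following properties. Near $\overline\cN$, both $A$ and $\partial\Omega$ are analytic and $\Psi$ vanishes. For each real $\tau\ge2$, the restriction of $U_\tau$ to $\Omega\cap\cN$ extends to an analytic solution $U^e_\tau$ of $(L-\tau^2)U^e_\tau=0$ in $\cN$, and there is an analytic function $z_\tau$ with
\begin{equation}\label{z}
(L-\tau^2)z_\tau=U^e_\tau\ \hbox{ in }\cN,\qquad z_\tau=0,\ \nabla z_\tau=0\ \hbox{ on }\partial\Omega\cap\cN .
\end{equation}
Moreover, for every $j$,
\begin{equation}\label{Cj}
\|U^e_\tau\|_{C^j(\cN)}+\|z_\tau\|_{C^j(\cN)}\le C(j).
\end{equation}
\end{prop}

\begin{proof}
The function $V=U_\tau(x)\cos(\tau x_{n+1})$ solves $PV=0$. By \eqref{bd}, its local $L^2$ norms are bounded independently of $\tau$. Let $z_\tau$ be the analytic germ along $\partial\Omega$ that solves \eqref{z}. By uniqueness, $V_1=z_\tau(x)\cos(\tau x_{n+1})$.

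Cover a compact neighbourhood of $\Gi$ in $\partial\Omega$ by finitely many balls given by Lemma \ref{classical}, with halved radii. Set $x_{n+1}=0$ and use Cauchy's estimates. The local extensions agree in a thin tubular neighbourhood, by analytic continuation along normals.
\end{proof}

Let $Q_\tau=-\nabla U^e_\tau\cdot\nu$ on $\partial\Omega\cap\cN$. Since $U^e_\tau=0$ there, \eqref{z} implies $D^2z_\tau=0$ on $\partial\Omega\cap\cN$. Differentiating \eqref{z} once in the normal direction, we find
\begin{equation}\label{cubic}
z_\tau(y-s\nu(y))=\frac{Q_\tau(y)}{6\,A(y)\nu(y)\cdot\nu(y)}\,s^3+O(s^4),
\end{equation}
uniformly in $y$ and $\tau$.

We fix $\chi\in C_c^\infty(\cN)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighbourhood $\cN_0$ of $\Gi$. The set $D=\overline\Omega\cap\supp\nabla\chi$ is compact and disjoint from $\Gi$.

\subsection{Propagation of smallness}

We use two results from \cite{ARRV}. The first is the three sphere inequality. If $(L-\tau^2)v=0$ in $B_{2r}(x)$, with $r\le1$ and $\tau r\le1$, then
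\begin{equation}\label{3s}
\|v\|_{L^2(B_{3r/2}(x))}\le C\|v\|_{L^2(B_r(x))}^\theta\|v\|_{L^2(B_{2r}(x))}^{1-\theta}.
\end{equation}
The second is interior stability for the Cauchy problem \cite[Theorem 1.7]{ARRV}. Let $PV=0$ in a fixed domain, with $\|V\|_{L^2}\le1$. Suppose that on a fixed Lipschitz portion of the boundary the Cauchy data of $V$ have norm at most $\eta$ in $H^{1/2}\times H^{-1/2}$. Then $\|V\|_{L^2}\le C\eta^\theta$ on each fixed compact subset of the domain.

\begin{prop}\label{small}
If $\delta$ is small, then for all real $\tau\ge2$
\[
\sup_{D\cap\Omega}\big(|W_\tau|+|\nabla W_\tau|\big)\le C\eta(\tau)^\theta .
\]
\end{prop}

\begin{proof}
For small $\delta$ the two domains coincide in a fixed neighbourhood of $D$. Hence Lemma \ref{classical} applies to $V=W_\tau\cos(\tau x_{n+1})$ at every point of $D$. We obtain finitely many balls $B_{r_j/4}(y_j)$ covering $D$ such that $V$ is holomorphic and bounded by $C$ in the complex ball with center $(y_j,0)$ and radius $r_j$. Choose closed balls $b_j\subset\Omega\cap B_{r_j/4}(y_j)$.

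Fix a domain $G\subset\Omega$ which contains all the $b_j$, coincides with $\Omega$ near one point of $\Sigma$, and satisfies $\overline G\cap\Gi=\emptyset$. For small $\delta$ we have $G\subset\tO$. By \eqref{bd}, \eqref{eta} and interior stability in $G\times(-1,1)$,
\[
\|V\|_{L^2(b_j\times(-1/2,1/2))}\le C\eta(\tau)^\theta .
\]
Interior estimates give the same bound pointwise on a smaller real ball. The two constants theorem, applied on complex lines, extends it with a smaller $\theta$ to the complex ball of radius $r_j/2$. Cauchy's estimates at $x_{n+1}=0$ finish the proof.
\end{proof}

From now on, up to the end of Section \ref{sec:proof}, $\theta$ is the exponent of Proposition \ref{small}.

\subsection{Estimates from below}

\begin{lem}\label{slit}
Let $f$ be holomorphic for $\operatorname{Re}\tau>2$, with $|f(\tau)|\le C_0|\tau|^j$ and $|f(\tau_*)|\ge1/C_0$. Then
\[
\max_{[t,2t]}|f|\ge e^{-Ct}\qquad\hbox{for }t\ge2\tau_*,
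\]
where $C$ depends only on $C_0,j,\tau_*$.
\end{lem}

\begin{proof}
Let $\omega$ be the harmonic measure of the slit $[1,3/2]$ in the right half plane. By Hopf's lemma, $\omega(s)\ge cs$ for $0<s\le1/2$. Hence the slit $2+[t,3t/2]\subset[t,2t]$ has harmonic measure $\omega((\tau_*-2)/t)\ge c/t$ at $\tau_*$ in $\{\operatorname{Re}\tau>2\}$. Apply the two constants theorem to $f(\tau)/(C_0\tau^j)$.
\end{proof}

\begin{prop}\label{below}
There are $N_0\in\mathbb N$ and $C_1\ge1$ with the following properties.
\begin{itemize}
\item[\rm(i)] For every $x\in\Omega\cap\cN_0$ and $t\ge2\tau_*$ there is $\tau\in[t,2t]$ such that
\[
\|U^e_\tau\|_{L^2(B_r(x))}\ge e^{-C_1t}\,r^{N_0+n/2}\qquad\hbox{for }0<r\le e^{-C_1t}.
\]
\item[\rm(ii)] If $\psi\ge0$, then $Q_\tau\ge e^{-C_1\tau}$ on $\partial\Omega\cap\cN_0$ for every $\tau\ge2\tau_*$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{ell}, \eqref{bd} and elliptic regularity up to the boundary, each derivative $\partial^\alpha U_\tau(x)$ is holomorphic for $\operatorname{Re}\tau>2$. It is bounded by a constant times a power of $|\tau|$, uniformly for $x\in\overline\Omega\cap\overline{\cN_0}$.

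(i) The analytic function $U^e_{\tau_*}$ has no zero of infinite order in this compact set. So there is $N_0$ such that at each of its points $|\partial^\alpha U_{\tau_*}(x)|\ge c$ for some $|\alpha|\le N_0$. Lemma \ref{slit} gives $\tau\in[t,2t]$ with $|\partial^\alpha U_\tau(x)|\ge e^{-Ct}$. By Taylor's formula, \eqref{Cj}, and the equivalence of norms on polynomials of degree at most $N_0$,
\[
r^{-n/2}\|U^e_\tau\|_{L^2(B_r(x))}\ge c\,e^{-Ct}r^{N_0}-Cr^{N_0+1}.
\]
This proves (i) for large $C_1$.

(ii) The functions $\psi_\tau$ are nonnegative and nonincreasing in $\tau$. By the comparison principle so are $U_\tau$, and therefore $Q_\tau$. Hopf's lemma gives $Q_{\tau_*}\ge c$. By Lemma \ref{slit}, $Q_t(y)=\max_{\tau\in[t,2t]}Q_\tau(y)\ge e^{-Ct}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The proof has four steps.
\begin{description}
\item[First step.] The deviation $\delta$ is small when $\varepsilon$ is small and $T$ is large.
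\item[Second step.] Up to a H\"older error, $\int\chi W_\tau^2$ is bounded by one term involving $z_\tau$.
\item[Third step.] That term is nonpositive in case (b), and can be absorbed in case (a).
\item[Fourth step.] We bound $\int\chi W_\tau^2$ from below and choose $\tau$ comparable to $|\log\delta|$.
\end{description}

\subsection{Step 1}

This step is a qualitative form of elliptic stability; compare \cite{ABRV}.

\begin{prop}\label{qual}
For every $\delta_0>0$ there is $\eta_0>0$, depending only on $\delta_0$ and the a priori data, such that $\eta(\tau_*)\le\eta_0$ implies $\delta\le\delta_0$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eta} there are $\Omega_j\in\cA_0$, with deviations larger than $\delta_0$, such that the fluxes on $\Sigma$ of the solutions of \eqref{ell} with $\tau=\tau_*$ converge to the flux of $U=U_{\tau_*}$.

We use the compactness of uniformly Lipschitz open sets \cite[Chapters 2 and 3]{HP}. Along a subsequence there is a Lipschitz open set $\Omega_\infty$ such that $|\Omega_j\triangle\Omega_\infty|\to0$, the closures converge in the Hausdorff distance, and the spaces $H_0^1(\Omega_j)$ converge in the sense of Mosco. The set $\Omega_\infty$ is connected, since it is Lipschitz and its closure is connected. It coincides with $\Omega$ in $\cO$. The Dirichlet solutions converge, so the solution $U_\infty$ in $\Omega_\infty$ has the same Cauchy data on $\Sigma$ as $U$. Hence $U=U_\infty$ in the component $G$ of $\Omega\cap\Omega_\infty$ that contains $\Omega\cap\cO$.

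The boundary of $\Omega\setminus\overline G$ does not meet $\cO$, and each of its points belongs to $\partial\Omega$ or to $\partial G\cap\partial\Omega_\infty$. Outside $\cO$, both $U$ and $U_\infty$ vanish continuously on the boundaries of their domains. So $U=0$ on $\partial(\Omega\setminus\overline G)$, and $U=0$ in $\Omega\setminus\overline G$ by the maximum principle. By the choice of $\tau_*$, this open set is empty. The same argument shows that $\Omega_\infty\setminus\overline G$ is empty. Thus $\overline\Omega=\overline{\Omega_\infty}$ and $|\Omega_j\triangle\Omega|\to0$.

On the other hand, there are points $x_j\in\Omega_j\triangle\Omega$ with $|d(x_j)|>\delta_0$. Applying \eqref{cone} at $x_j$ to $\Omega_j$ or to its complement, we find a ball of fixed radius in $\Omega_j\triangle\Omega$. This is a contradiction.
\end{proof}

\subsection{Step 2}

Let $z^0_\tau$ equal $z_\tau$ in $\cN\cap\Omega$ and $0$ in $\cN\setminus\Omega$. By \eqref{z}, this function is locally $C^{1,1}$ and
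\begin{equation}\label{z0}
(L-\tau^2)z_\tau^0=U_\tau\quad\hbox{in }\cN .
\end{equation}

\begin{prop}\label{identity}
If $\delta$ is small, then for all real $\tau\ge2$
\begin{equation}\label{key}
\int\chi W_\tau^2\le2\,a_\tau(\tU_\tau,\chi z^0_\tau)+C\eta(\tau)^{\theta/2}.
\end{equation}
\end{prop}

\begin{proof}
Write $\eta=\eta(\tau)\le2$, and let $\sigma>\tau$. Since $\chi U_\sigma$ and $\chi U_\tau$ belong to $H_0^1(\Omega)$, we have $a_\tau(U_\tau,\chi U_\sigma)=0=a_\sigma(U_\sigma,\chi U_\tau)$. Subtracting gives
\[
(\sigma^2-\tau^2)\int\chi U_\tau U_\sigma
=\int A\nabla\chi\cdot(U_\sigma\nabla U_\tau-U_\tau\nabla U_\sigma).
\]
The same identity holds for $\tU$. Both right hand sides are integrals over $D$. By \eqref{bd}, Proposition \ref{small} and $\eta(\sigma)\le\eta$, they differ by at most $C\eta^\theta$. Also, \eqref{bd} gives $\|U_\sigma-U_\tau\|_{L^2}\le C(\sigma-\tau)$, and likewise for $\tU$. Choosing $\sigma-\tau=(\eta/2)^{\theta/2}\le1$, we get
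\begin{equation}\label{mass}
\Big|\int\chi\,(\tU_\tau^2-U_\tau^2)\Big|\le\frac{C\eta^\theta}{\sigma-\tau}+C(\sigma-\tau)\le C\eta^{\theta/2}.
\end{equation}

Now drop the index $\tau$. By \eqref{z0},
\[
\int\chi\,UW=-a(z^0,\chi W)
=-a(W,\chi z^0)+\int A\nabla\chi\cdot(z^0\nabla W-W\nabla z^0).
\]
The last integral is $O(\eta^\theta)$, by \eqref{Cj} and Proposition \ref{small}. Since $\chi z^0\in H_0^1(\Omega)$, we have $a(U,\chi z^0)=0$. Therefore
\begin{equation}\label{cross}
\int\chi\,UW=-a(\tU,\chi z^0)+O(\eta^\theta).
\end{equation}
As $W^2=(\tU^2-U^2)-2UW$, estimates \eqref{mass} and \eqref{cross} give \eqref{key}.
\end{proof}

\subsection{Step 3}

\begin{prop}\label{upper}
There is a constant $b\ge1$ with the following property. For each integer $N\ge2$ there are $\delta_N,C_N>0$ such that, in both cases {\rm(a)} and {\rm(b)},
\[
\int\chi W_\tau^2\le C_N\big(\eta(\tau)^{\theta/2}+\delta^{2N}\big)
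\]
whenever $\tau\ge2\tau_*$ and $\delta\le\min\{\delta_N,e^{-b\tau}\}$.
\end{prop}

We omit the index $\tau$ in the two proofs.

\begin{proof}[Proof in case {\rm(b)}]
Every point of $\Omega\setminus\tO$ has the form $y-s\nu(y)$, with $y\in\partial\Omega\cap\cN_0$ and $0<s\le\delta\le e^{-b\tau}$. By \eqref{cubic} and Proposition \ref{below}\,(ii), at such a point
\[
z\ge s^3\big(c\,e^{-C_1\tau}-Cs\big)\ge0,
\]
provided $b$ is large. Hence the Lipschitz function $\phi=\chi z^0$ is nonnegative outside $\tO$.

By the maximum principle $\tU\ge0$. So for every $j>0$ the function $\min\{\phi,j\tU\}=\min\{\phi^+,j\tU\}-\phi^-$ belongs to $H_0^1(\tO)$. Testing the equation with it gives
\[
0=a\big(\tU,\min\{\phi,j\tU\}\big)\ge\int_{\{\phi<j\tU\}}\big(A\nabla\tU\cdot\nabla\phi+\tau^2\tU\phi\big).
\]
The integrand vanishes almost everywhere on $\{\tU=0\}$. Letting $j\to\infty$, we obtain $a(\tU,\phi)\le0$. Now apply \eqref{key}.
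\end{proof}

\begin{proof}[Proof in case {\rm(a)}]
Let $\ell\ge1$ be a large number, to be fixed in terms of $N$. In this proof $C$ and $c$ may depend on $N$, but not on $\ell$. The bound $\delta_N$ is chosen after $\ell$.

In $\cN$, the function $\tU$ is of class $H^2$ and $C^1$ up to the $C^{1,1}$ boundary $\partial\tO$. Green's formula gives
\begin{equation}\label{green}
a(\tU,\chi z^0)=\int_{\partial\tO\cap\Omega}z\,A\nabla\tU\cdot\nu\,dS .
\end{equation}
For $p\in\partial\tO\cap\Omega$ put $h=d(p)\in(0,\delta]$ and $r=r(p)=\ell h$. Since $\tau\le|\log\delta|$, we may assume that $\tau r\le1$ and $B_{10r}(p)\subset\cN_0$. We shall prove that
\begin{equation}\label{point}
|z(p)|\,|\nabla\tU(p)|\le\frac C\ell\,r^{1-n}\int_{B_r(p)}W^2+Cr^{2N}.
\end{equation}

\emph{Local geometry.} Choose coordinates with origin at the point of $\partial\Omega$ nearest to $p$, such that $p=(0,h)$. By \eqref{dHdelta}, the lemma of relative graphs applies (\cite[Lemma 8.1]{ABRV}, \cite[Lemma 5.3]{Ve}). It says that in a ball of fixed radius
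\[
\Omega=\{x_n>\varphi(x')\},\qquad\tO=\{x_n>\tphi(x')\},
\]
where $\varphi,\tphi$ are bounded in $C^{1,1}$ and $\|\varphi-\tphi\|_{C^1}\le C\delta^{1/4}$. Here $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\tphi(0)=h$. If $\delta_N$ is small, both gradients are at most $1/(100\ell)$ for $|x'|\le10r$. Hence
\begin{equation}\label{flat}
|\varphi|\le h/10,\qquad|\tphi-h|\le h/10\qquad\hbox{for }|x'|\le10r .
\end{equation}
In particular, $\tO\cap B_r(p)\subset\Omega$.

\emph{Local size of $U$ and $z$.} Put $g(x')=\partial_{x_n}U^e(x',\varphi(x'))$, and define $q,m\ge0$ by
\[
q^2=r^{1-n}\int_{|x'|<r/4}g^2\,dx'+r^{2N},\qquad
m^2=r^{-n}\int_{B_r(p)}W^2 .
\]
Each derivative of $g$ is bounded, by \eqref{an} and \eqref{Cj}. So for $|x'|\le2r$ the function $g$ differs by $O(r^N)$ from its Taylor polynomial of degree $N-1$. The equivalence of norms on such polynomials gives
\[
r^{|\alpha|}|\partial^\alpha g(0)|\le C(\alpha)\,q
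\]
for $|\alpha|<N$. For $|\alpha|\ge N$ this bound follows from $r^N\le q$.

Flatten $\partial\Omega$ and rescale by $r$. Since $\tau r\le1$, the coefficients of the rescaled operator $r^2(L-\tau^2)$ are bounded, together with each of their derivatives. The equations for $U^e$ and $z$ express the second normal derivative through derivatives of lower normal order. Induction on the normal order, starting from the Cauchy data $(0,g)$ and $(0,0)$, gives
\[
r^{|\alpha|}|\partial^\alpha U^e(0)|\le C(\alpha)\,rq,\qquad
r^{|\alpha|}|\partial^\alpha z(0)|\le C(\alpha)\,r^3q .
\]
Apply Taylor's formula once more, bounding the remainders by \eqref{Cj} and $r^N\le q$. Since $z$ and its derivatives of order at most two vanish at $0$, we obtain
\begin{equation}\label{jets}
\begin{gathered}
r^j|D^jg|\le Cq,\qquad r^j|D^jU^e|\le Crq\qquad\hbox{in }B_{2r}(0),\ j\le2,\\
|z(p)|\le C\sum_{j=3}^{N+2}r^{3-j}q\,h^j+Ch^{N+3}\le Cqh^3 .
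\end{gathered}
\end{equation}
The boundary gradient estimate \cite[Sections 8.10, 8.11]{GT} and $\tU=W+U$ then give
\begin{equation}\label{grad}
|\nabla\tU(p)|\le Cr^{-1-n/2}\|\tU\|_{L^2(B_r(p))}\le C\Big(\frac mr+q\Big).
\end{equation}

\emph{Control of $q$ by $m$.} Let $\zeta\in C_c^\infty(B_r(p))$ satisfy $0\le\zeta\le1$, $\zeta=1$ in $B_{r/2}(p)$, and $|D^j\zeta|\le Cr^{-j}$ for $j\le2$. Put
\[
\varrho=x_n-\tphi(x'),\qquad\Phi=\zeta\,g\,\varrho .
\]
Then $\Phi=0$ on $\partial\tO$, and $|(L-\tau^2)\Phi|\le Cq/r$ by \eqref{jets}. In $\tO\cap B_r(p)$ the function $W$ solves $(L-\tau^2)W=0$, and it equals $-U$ on $\partial\tO$. By Green's formula,
\[
\int\big(\zeta\,g\,U\,A\nabla\varrho\cdot\nabla\varrho\big)(x',\tphi(x'))\,dx'
=\int_{\tO}W\,(L-\tau^2)\Phi\le Cr^{n-1}qm .
\]
By \eqref{flat} and \eqref{jets}, we have $U(x',\tphi)=g\,(\tphi-\varphi)+O(qh^2/r)$ and $\tphi-\varphi\ge h/2$. Moreover $\zeta(x',\tphi(x'))=1$ for $|x'|<r/4$. Dividing by $r^{n-1}$, we find
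\[
ch\,(q^2-r^{2N})-\frac C\ell\,hq^2\le Cqm .
\]
For large $\ell$ this yields $hq^2\le Cqm+Chr^Nq$, that is,
\begin{equation}\label{q}
q\le C\Big(\frac mh+r^N\Big).
\end{equation}
From \eqref{jets}, \eqref{grad} and \eqref{q},
\[
|z(p)|\,|\nabla\tU(p)|\le Ch^3\Big(\frac mh+r^N\Big)^2\le Chm^2+Cr^{2N}.
\]
Since $h=r/\ell$, this is \eqref{point}.

\emph{Integration.} For a point $x$, let $\Pi_x=\{p\in\partial\tO\cap\Omega:|x-p|<r(p)\}$. If $\Pi_x\ne\emptyset$, choose $p_0\in\Pi_x$ with $r(p_0)\ge\frac12\sup_{\Pi_x}r$. Then $\Pi_x\subset B_{3r(p_0)}(p_0)$, and \eqref{flat} at $p_0$ shows that $r\ge r(p_0)/2$ on $\Pi_x$. Therefore
\[
\int_{\Pi_x}r(p)^{1-n}\,dS(p)\le C .
\]
The area of $\partial\tO$ is at most $C$. So \eqref{green}, \eqref{point} and Fubini's theorem give
\[
|a(\tU,\chi z^0)|\le\frac C\ell\int\chi W^2+C(\ell\delta)^{2N}.
\]
Fix $\ell$ so large that \eqref{q} holds and $C/\ell\le1/4$ here. The first term is then absorbed by the left hand side of \eqref{key}.
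\end{proof}

\subsection{Step 4}

Assume that $\delta$ is small and positive. We claim that there are constants $c,\theta_1\in(0,1)$ and a ball $B_{c\delta}(x_0)\subset\Omega\cap\cN_0$, independent of $\tau$, such that
\begin{equation}\label{ball}
\|U_\tau\|_{L^2(B_{c\delta}(x_0))}\le C\|W_\tau\|_{L^2(\cN_0)}^{\theta_1}
\qquad\hbox{for }2\le\tau\le\frac1{2\delta}.
\end{equation}

Choose $x\in\Omega\triangle\tO$ with $|d(x)|\ge\delta/2$. If $x\in\Omega\setminus\tO$, apply \eqref{cone} to the complement of $\tO$ with $s=\delta/4$. This gives a ball of radius $\beta\delta/2$ in $\Omega\setminus\tO$. On it $U_\tau=-W_\tau$, and \eqref{ball} follows.

If $x\in\tO\setminus\Omega$, apply \eqref{cone} to $\tO$ and put $B^s=B_{\beta s}(x+se)$. The ball $B^{\delta/4}$ lies outside $\Omega$, so $\tU_\tau=W_\tau$ on it. Let $s_1=2\delta/\beta$ and $x_0=x+s_1e$. Since $B_{4\delta}(x_0)\subset\tO\subset\{d\ge-\delta\}$, moving from $x_0$ along the normal shows that $d(x_0)\ge2\delta$. Thus $B^{s_1}=B_{2\delta}(x_0)\subset\Omega$.

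For $s\le s'\le(1+\beta/4)s$ we have $B^{s'}\subset B_{3\beta s/2}(x+se)$. So we can pass from $s=\delta/4$ to $s=s_1$ by a number of applications of \eqref{3s} that depends only on $\beta$. With \eqref{bd}, this gives
\[
\|\tU_\tau\|_{L^2(B^{s_1})}\le C\|W_\tau\|_{L^2(\cN_0)}^{\theta_1}.
\]
Since $U_\tau=\tU_\tau-W_\tau$, the claim follows.

Now put
\[
b_1=\max\{2b,C_1\},\qquad t=\frac{|\log\delta|}{b_1}.
\]
For small $\delta$ we have $t\ge2\tau_*$ and $2t\le1/(2\delta)$. Let $\tau\in[t,2t]$ be given by Proposition \ref{below}\,(i) at $x_0$. Since $c\delta\le\delta\le e^{-C_1t}$, that proposition and \eqref{ball} give
\[
\delta\,(c\delta)^{N_0+n/2}\le C\|W_\tau\|_{L^2(\cN_0)}^{\theta_1}.
\]
Hence
\begin{equation}\label{lower}
\delta^{N_1}\le C\int\chi W_\tau^2,\qquad N_1=\frac{2N_0+n+2}{\theta_1}.
\end{equation}

Fix an integer $N\ge2$ with $2N\ge N_1+1$. We have $\delta\le e^{-2bt}\le e^{-b\tau}$ and $\eta(\tau)\le\varepsilon+\delta^{T/(2b_1)}$. So Proposition \ref{upper} and \eqref{lower} give
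\[
\delta^{N_1}\le C\Big(\varepsilon^{\theta/2}+\delta^{\theta T/(4b_1)}+\delta^{N_1+1}\Big).
\]
None of the constants depends on $T$. If $T\ge4b_1(N_1+1)/\theta$, the last two terms can be absorbed. Thus there is $\delta_0>0$, independent of such $T$, for which
\begin{equation}\label{final}
\delta\le\delta_0\quad\Longrightarrow\quad\delta\le C\varepsilon^\kappa,\qquad\kappa=\frac\theta{2N_1}.
\end{equation}
This implication is trivial when $\delta=0$.

Finally, let $\eta_0$ correspond to $\delta_0$ in Proposition \ref{qual}. Fix $T\ge4b_1(N_1+1)/\theta$ with $e^{-\tau_*T/2}\le\eta_0/2$. If $\varepsilon\le\min\{1,\eta_0/2\}$, then $\delta\le\delta_0$, and the theorem follows from \eqref{final} and \eqref{dHdelta}. For larger $\varepsilon$ it holds because all the domains lie in a fixed ball. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Theorem \ref{scatt}}

Here $\Omega=\R^n\setminus K$, so $d>0$ outside $K$. Constants depend only on $K,Z,B,I,F_0$, and $\theta>0$ may decrease from line to line. We may assume that $\varepsilon$ is small.

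\emph{Imaginary frequencies.} Let $H(k)$ be $(\mathcal G_K(k)-\mathcal G_{\tK}(k))F_0$ in case (i), and $\mathcal G_K(k)-\mathcal G_{\tK}(k)$ in case (ii). By the spectral theorem, $\|H(k)\|\le C/(|k|\operatorname{Im}k)$.

Consider the equilateral triangle with base $I$ in the upper half plane. The function $(k-k_1)(k-k_2)H(k)$ is bounded by $C\varepsilon$ on the base and by $C$ on the other sides. The two constants theorem gives $\|H\|\le C\varepsilon^\theta$ on a disc inside the triangle. A second application, in a fixed relatively compact subdomain of the upper half plane, gives
\begin{equation}\label{imag}
\|H(i\tau)\|\le C\varepsilon^\theta\qquad\hbox{for }1\le\tau\le2 .
\end{equation}
From here on the data are used only through \eqref{imag}.

\emph{Case {\rm(i)}.} Put $U_\tau=R_K(i\tau)F_0$, $\tU_\tau=R_{\tK}(i\tau)F_0$ and $W_\tau=\tU_\tau-U_\tau$. The first two functions are nonnegative and satisfy \eqref{bd} for $\tau\in[1,2]$.

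Let $z$ solve \eqref{z}, with $L=\Delta$ and $\tau=1$, in a collar $\{|d|<5r\}$. By Hopf's lemma, $Q_1>0$ on $\partial K$. In view of \eqref{cubic} we can fix $r$ so small that $z\ge0$ and $U_1\ge cd$ for $0\le d\le5r$. We also require that $B\subset\{d>5r\}$ and that $\{d>s\}$ be connected for $0<s\le5r$. Let $z^0=z$ in $\{0<d<5r\}$ and $z^0=0$ on $K$. Let $\chi$ be a cutoff equal to $1$ on $\{d\le2r\}$ and supported in $\{d<4r\}$.

Since $\tK\subset\{d\le r\}$, we have $(\Delta-\tau^2)W_\tau=0$ in $\{d>r\}$. By \eqref{imag} and \eqref{3s},
\[
|W_\tau|+|\nabla W_\tau|\le C\varepsilon^\theta\qquad\hbox{on }\supp\nabla\chi .
\]
Given this bound, the proofs of Proposition \ref{identity} and of Proposition \ref{upper} in case (b) use no regularity of the second domain. They apply with $\tau=1$ and $\tO=\R^n\setminus\tK$, and give
\[
\int\chi W_1^2\le2a_1(\tU_1,\chi z^0)+C\varepsilon^\theta\le C\varepsilon^\theta .
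\]

On $\tK\setminus K$ we have $|W_1|=U_1\ge cd$. Hence $|\tK\setminus K|\le Cs+Cs^{-2}\varepsilon^\theta$ for every $s>0$, and we take $s=\varepsilon^{\theta/3}$.

Next let $y\in\partial K$, and suppose that $\rho=\min\{r,\dist(y,\tK)\}>0$. Take a standard cutoff $\zeta\ge0$ supported in $B_\rho(y)$ and equal to $1$ in $B_{\rho/2}(y)$. Since $\tU_1$ solves the equation in $B_\rho(y)$,
\[
c\rho^{n-1}\le\int_{\partial K}\zeta\,Q_1\,dS=-\int W_1(\Delta-1)\zeta\le C\rho^{n/2-2}\varepsilon^{\theta/2}.
\]
So $\rho$ is bounded by a constant times a power of $\varepsilon$. For small $\varepsilon$ it follows that $\rho=\dist(y,\tK)$, and \eqref{scattest} is proved.

\emph{Case {\rm(ii)}.} We reduce to case (i) by showing that the part of $\tK$ far from $K$ has small capacity. Capacity and distances are taken in the $H^1(\R^n)$ norm.

For real $F\in L^2(B)$, put $f=(1-\Delta)^{-1}F$. For a compact set $X\subset Z$, the function $R_X(i)F$ is the orthogonal projection of $f$ onto $H_0^1(\R^n\setminus X)$. Hence
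\[
J_X(f):=\dist\big(f,H_0^1(\R^n\setminus X)\big)^2=\int_BF\,\big(f-R_X(i)F\big).
\]
This quantity increases with $X$, and $J_X(f)\ge\capa X$ if $f\ge1$ near $X$. By \eqref{imag},
\begin{equation}\label{J}
J_{\tK}(f)\le J_K(f)+C\varepsilon^\theta\|F\|_{L^2}^2 .
\end{equation}

Cover $Z\cap\{d\ge r\}$ by finitely many balls $B_\rho(x)$ such that $\overline{B_{3\rho}(x)}$ is disjoint from $\{d\le r/2\}\cup\overline B$. Fix one of them, and put
\[
Y=\{d<r/4\}\cup B_{2\rho}(x),\qquad Y'=\{d<r/2\}\cup B_{3\rho}(x).
\]
Let $g$ be a solution of $(1-\Delta)g=0$ in $Y'$ which vanishes in $\{d<r/2\}$ and is at least $2$ in $B_{3\rho}(x)$. We approximate $g$ by the duality argument for quantitative Runge approximation \cite{RS}.

Let $\zeta\in C_c^\infty(Y')$ equal $1$ near $\overline Y$. For $\phi\in L^2(Y)$, put $v=(1-\Delta)^{-1}\phi$. This function solves the homogeneous equation in the connected set $\R^n\setminus\overline Y$, which contains $B$ and $\supp\nabla\zeta$. By \eqref{3s} and Young's inequality, there is $\mu>0$ such that for all $s\in(0,1)$
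\begin{align*}
\Big|\int_Y\phi g\Big|=\Big|\int v\,(1-\Delta)(\zeta g)\Big|
&\le C\|v\|_{L^2(\supp\nabla\zeta)}\\
&\le Cs^{-\mu}\|v\|_{L^2(B)}+Cs\|\phi\|_{L^2}.
\end{align*}
By the Hahn--Banach theorem there is $F\in L^2(B)$ with
\[
\|F\|_{L^2}\le Cs^{-\mu},\qquad\|f-g\|_{L^2(Y)}\le Cs .
\]
For small $s$, interior estimates give $f\ge1$ near $\overline{B_\rho(x)}$. Multiplying $f$ by a cutoff near $K$, we also get $J_K(f)\le Cs^2$. By \eqref{J},
\[
\capa\big(\tK\cap\overline{B_\rho(x)}\big)\le Cs^2+C\varepsilon^\theta s^{-2\mu}.
\]
Optimize in $s$ and sum over the balls. For $X=\tK\cap\{d\ge r\}$ this gives
\[
|X|\le\capa X\le C\varepsilon^\theta .
\]

Let $K'=\tK\cap\{d\le r\}$, and let $p$ be the capacitary potential of $X$, so that $\|p\|_{H^1}^2=\capa X$. By the maximum principle,
\[
0\le R_{K'}(i\tau)F_0-R_{\tK}(i\tau)F_0\le\|F_0\|_\infty\,p\qquad\hbox{for }1\le\tau\le2 .
\]
So the pair $K,K'$ satisfies \eqref{imag} in the form needed for case (i), and \eqref{scattest} holds for $K'$. Since $\tK=K'\cup X$, it holds for $\tK$. \qed

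\subsection{Proof of Proposition \ref{generic}}

We combine Baire's theorem with Mandache's entropy argument \cite{Ma,DR}. For $k\in\mathbb N$, let $\Lambda_k(h)\in L^2(\Sigma\times(0,k))$ be the flux for $\Omega_h$. Energy estimates for the time derivatives and elliptic regularity near $\Sigma$ show that $\Lambda_k(\mathcal X)$ is bounded in $C^j(\Sigma\times[0,k])$ for every $j$. The map $\Lambda_k$ is continuous, by weak compactness and uniqueness for \eqref{wave}. Hence the sets
\[
\mathcal X_k=\big\{h\in\mathcal X:\ \|h-h'\|_\infty^k\le k\,\|\Lambda_k(h)-\Lambda_k(h')\|_{L^2}\ \hbox{ for all }h'\in\mathcal X\big\}
\]
are closed. We have $\|h-h'\|_\infty\le\min\{1,C\dH(\overline{\Omega_h},\overline{\Omega_{h'}})\}$. So every $h$ at which a H\"older estimate holds belongs to some $\mathcal X_k$. Since $\mathcal X$ is a complete metric space, it remains to show that each $\mathcal X_k$ has empty interior.

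Otherwise $\mathcal X_k$ contains a set $\{h_0+g:\ g\in C^\infty,\ \|g\|_{C^m}\le\rho\}$. For small $s>0$, sums of disjoint bumps of height $s$ give at least $\exp(cs^{-(n-1)/m})$ elements of this set at mutual uniform distance at least $s$. Their images under $\Lambda_k$ are at mutual $L^2$ distance at least $s^k/k$.

A bounded subset of $C^j(\Sigma\times[0,k])$ contains at most $\exp(Cs^{-kn/j})$ points with that separation, where $C$ is independent of $s$ \cite{KT}. For $j>kmn/(n-1)$ and $s\to0$, this is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 29 (2000), 755--806.

\bibitem{AR} G. Alessandrini, L. Rondi, Optimal stability for the inverse problem of multiple cavities, \emph{J. Differential Equations} 176 (2001), 356--386.

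\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, \emph{Inverse Problems} 25 (2009), 123004.

\bibitem{BCY} A. L. Bukhgeim, J. Cheng, M. Yamamoto, Stability for an inverse boundary problem of determining a part of a boundary, \emph{Inverse Problems} 15 (1999), 1021--1032.

\bibitem{CRV} B. Canuto, E. Rosset, S. Vessella, Quantitative estimates of unique continuation for parabolic equations and inverse initial-boundary value problems with unknown boundaries, \emph{Trans. Amer. Math. Soc.} 354 (2002), 491--535.

\bibitem{Ca} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.

\bibitem{DR} M. Di Cristo, L. Rondi, Examples of exponential instability for inverse inclusion and scattering problems, \emph{Inverse Problems} 19 (2003), 685--701.

\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, American Mathematical Society, 2019.

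\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HP} A. Henrot, M. Pierre, \emph{Shape Variation and Optimization}, European Mathematical Society, 2018.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Ik} M. Ikehata, Extracting the geometry of an obstacle and a zeroth-order coefficient of a boundary condition via the enclosure method using a single reflected wave over a finite time interval, arXiv:1310.8047.

\bibitem{Is93} V. Isakov, New stability results for soft obstacles in inverse scattering, \emph{Inverse Problems} 9 (1993), 535--543.

\bibitem{Is08} V. Isakov, On uniqueness of obstacles and boundary conditions from restricted dynamical and scattering data, \emph{Inverse Probl. Imaging} 2 (2008), 151--165.

\bibitem{Jo} F. John, Continuous dependence on data for solutions of partial differential equations with a prescribed bound, \emph{Comm. Pure Appl. Math.} 13 (1960), 551--585.

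\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{KT} A. N. Kolmogorov, V. M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces, \emph{Amer. Math. Soc. Transl.} (2) 17 (1961), 277--364.

\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{MN} C. B. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 10 (1957), 271--290.

\bibitem{Pu} M. Putinar, Superresolution of principal semi-algebraic sets, arXiv:2008.05595.

\bibitem{Ro} L. Rondi, Stable determination of sound-soft polyhedral scatterers by a single measurement, \emph{Indiana Univ. Math. J.} 57 (2008), 1377--1408.

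\bibitem{RS} A. R\"uland, M. Salo, Quantitative Runge approximation and inverse problems, \emph{Int. Math. Res. Not.} 2019, 6216--6234.

\bibitem{Ve} S. Vessella, Stability estimates for an inverse hyperbolic initial boundary value problem with unknown boundaries, \emph{SIAM J. Math. Anal.} 47 (2015), 1419--1457; arXiv:1407.0670.

\bibitem{Wi} E. P. Wigner, Lower limit for the energy derivative of the scattering phase shift, \emph{Phys. Rev.} 98 (1955), 145--147.

\end{thebibliography}

\end{document}
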